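\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{DF}{Definition}[section]
\newtheorem{LM}[DF]{Lemma}
\newtheorem{PROP}[DF]{Proposition}
\newtheorem{THM}[DF]{Theorem}
\newtheorem{COR}[DF]{Corollary}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\QED}{\hfill Q.E.D.\medskip}
\newcommand{\QAut}{\operatorname{QAut}}
\numberwithin{equation}{section}

\title[Graphs without Coarse Symmetry]
{Ergodic Actions of Quantum Groups on Graphs without Coarse Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum group can act transitively on a graph that has no classical
symmetry, even up to bounded error. This settles in the negative the
quantum counterpart of Woess's question on vertex transitive graphs.

More precisely, we obtain:
(1). continuum many pairwise non-quasi-isometric graphs of bounded degree,
all quantum isomorphic to a single Cayley graph and all with trivial
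quasi-isometry group;
(2). one-ended graphs with the same properties;
(3). ergodic actions of locally compact quantum groups on graphs that are
not quasi-isometric to any homogeneous metric space.
\end{abstract}

\maketitle

\section{Introduction}

The basic examples of connected locally finite graphs with a transitive
group of automorphisms are the Cayley graphs of finitely generated groups.
Woess \cite{Woess} asked whether, up to quasi-isometry, there are any
others. By a theorem of Trofimov \cite{Trofimov}, there are none of
polynomial growth. Diestel and Leader \cite{DL} proposed examples of
exponential growth, and Eskin, Fisher and Whyte \cite{EFW} proved that
these are indeed not quasi-isometric to Cayley graphs.
Following the work on quantum symmetries of finite sets and finite graphs
\cite{Wang,Bichon,Banica}, Rollier and Vaes \cite{RV} attached to every
connected locally finite graph $Y$ a locally compact quantum group
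$\QAut Y$. It can be transitive when the automorphism group is not, so
Woess's question returns one level higher:
{\em is every quantum vertex transitive graph quasi-isometric to a vertex
transitive graph?}
We have not found this question treated in the literature.

The aim of this paper is to show that the answer is no, in a strong form.
We construct quantum vertex transitive graphs of bounded degree on which
every quasi-isometry is at bounded distance from the identity, with a bound
depending only on the quasi-isometry constant. Such a graph is not
quasi-isometric to any metric space with a transitive, or even cobounded,
group of isometries. Continuum many quasi-isometry types of these graphs
occur in the quantum isomorphism class of one Cayley graph
(Theorem \ref{main1}), and they can be taken one-ended (Theorem \ref{main2}).

The closest earlier results concern finite graphs. Atserias et al.\
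\cite{AMRSSV} used Mermin's magic square \cite{Mermin} to find quantum
isomorphic graphs that are not isomorphic. From these, Lupini, Man\v cinska
and Roberson \cite{LMR} obtained quantum vertex transitive graphs that are
not vertex transitive. Van Dobben de Bruyn, Roberson and Schmidt \cite{DRS}
found graphs with quantum symmetry and no nontrivial automorphism.
A quasi-isometry does not see such finite differences, so they have to be
made visible at all scales. We do this with right-angled Artin groups,
using the rigidity theorem of Bestvina, Kleiner and Sageev \cite{BKS}.
One magic square is then no longer enough, because the projections met
along a path have to commute. We use a new square at each step, and the
resulting quantum isomorphisms have entries in the CAR algebra.

The paper is arranged in the following way. In \S\ref{prelim} we reduce
ergodicity to the existence of a quantum isomorphism onto a Cayley graph.
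In \S\ref{finite} we build two finite graphs over the Petersen graph and
prove an extension property for the quantum isomorphisms between them.
This is used in \S\ref{artin} to lift those quantum isomorphisms to Cayley
graphs of Artin groups. In \S\ref{trees} we glue the two Cayley graphs
along a tree in an arbitrary pattern, and show that the result is always
quantum vertex transitive. In \S\ref{rigid} we choose the pattern so as to
destroy all quasi-isometries. The one-ended examples are given in
\S\ref{oneend}.

\section{Quantum isomorphisms and ergodic actions on graphs}
\label{prelim}

In this section we fix terminology and record how quantum transitivity
will be obtained. Graphs are simple and locally finite. A graph is
identified with its vertex set, and $\sim$ denotes adjacency. Connected
graphs carry the path metric.

\begin{DF} {\rm (cf.\ \cite{AMRSSV,RV})}
A {\bf magic unitary} over a nonzero unital $C^*$-algebra is a matrix of
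projections in which each row and each column has finitely many nonzero
entries, with sum $1$. A {\bf quantum isomorphism} from a graph $Y$ to a
graph $X$ is a magic unitary $u=(u_{yx})_{y\in Y,\,x\in X}$ such that
\begin{equation}\label{adj}
u_{yx}u_{y'x'}\neq 0 \quad\Longrightarrow\quad
(\,y\sim y' \iff x\sim x'\,).
\end{equation}
The graph $Y$ is {\bf quantum vertex transitive} if for all $y,z\in Y$ there
is a quantum isomorphism $w$ from $Y$ to itself with $w_{yz}\neq0$.
\end{DF}

\noindent{\em Remarks.}
(1). The entries of a row or of a column are mutually orthogonal. Hence
$u_{yx}u_{y'x'}\neq0$ also implies that $y=y'$ if and only if $x=x'$.

(2). Condition \eqref{adj} gives
$\sum_{y'\sim y}u_{y'x}=\sum_{x'\sim x}u_{yx'}$, that is, $u$ intertwines
the adjacency matrices. So $u$ is a quantum isomorphism in the sense of
\cite{RV}, where infinite rows and columns are also allowed.
\medskip

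For connected $Y$, the quantum group $\QAut Y$ is generated by the entries
$\mathbf u_{yz}$ of a universal magic unitary commuting with the adjacency
matrix \cite{RV}. It acts on $\ell^\infty(Y)$ by
$\alpha(f)=\sum_{y,z}f(z)\,\delta_y\otimes\mathbf u_{yz}$. The action is
{\bf ergodic} if $\alpha(f)=f\otimes1$ only for constant $f$.

\begin{PROP}\label{erg}
(1). If a connected graph $Y$ is quantum isomorphic to a vertex transitive
graph $X$, then $Y$ is quantum vertex transitive and $\QAut Y$ acts
ergodically on $\ell^\infty(Y)$.

(2). If $u^i$ is a quantum isomorphism from $Y_i$ to $X_i$ $(i=1,2)$, then
$u^1\otimes u^2$ is a quantum isomorphism between the Cartesian products
$Y_1\times Y_2$ and $X_1\times X_2$.
\end{PROP}

\pf
(1). Let $u$ be the quantum isomorphism. For an automorphism $\gamma$ of $X$
put $w_{yz}=\sum_x u_{yx}\otimes u_{z,\gamma x}$. This is a magic unitary.
If $w_{yz}w_{y'z'}\neq0$, then some term
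$u_{yx}u_{y'x'}\otimes u_{z,\gamma x}u_{z',\gamma x'}$ is nonzero, so
$y\sim y'\iff x\sim x'\iff z\sim z'$.
Given $y$ and $z$, choose $x,x'$ with $u_{yx}\neq0$ and $u_{zx'}\neq0$, and
choose $\gamma$ with $\gamma x=x'$. Then $w_{yz}\neq0$.

By universality every $\mathbf u_{yz}$ is nonzero. If
$\alpha(f)=f\otimes1$, then $(f(z)-f(y))\mathbf u_{yz}=0$ for all $y,z$, so
$f$ is constant.

(2). This follows from \eqref{adj} and Remark (1).
\QED

For $K\geq1$, a map $f$ between metric spaces is a
{\bf $K$-quasi-isometry} if its image is $K$-dense and
$$K^{-1}d(y,z)-K\leq d(f(y),f(z))\leq Kd(y,z)+K .$$

\begin{DF}
A connected graph $Y$ is {\bf rigid} if for every $K$ there is an $R$ such
that $d(f(y),y)\leq R$ for all $K$-quasi-isometries $f:Y\to Y$ and all
$y\in Y$.
\end{DF}

In particular, the quasi-isometry group of a rigid graph is trivial.

\section{Two finite graphs and the magic square}
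\label{finite}

We now construct the finite graphs on which everything else is built. They
are variants of the graphs of Cai, F\"urer and Immerman \cite{CFI}; compare
\cite{AMRSSV,DRS}.

Let $\Pi$ be the Petersen graph. For a vertex $c$, let $E(c)$ be the set of
the three edges at $c$. We use two facts: $\Pi$ is $3$-connected, and
$\Pi-c$ is a subdivision of $K_{3,3}$ for every $c$. Fix a vertex $c_0$.
Put $\epsilon(c_0)=-1$, and $\epsilon(c)=1$ for $c\neq c_0$.

Let $\Delta$ be the graph obtained by cutting each edge of $\Pi$ into four.
Its vertices are the vertices $c$ of $\Pi$, the edges $e$ of $\Pi$, and the
pairs $(c,e)$ with $e\in E(c)$. Its edges are given by $c\sim(c,e)\sim e$.
To each $\xi\in\Delta$ we attach two sets of edges of $\Pi$:
$$
\begin{array}{c|ccc}
\xi & c & (c,e) & e\\ \hline
L(\xi) & E(c) & \{e\} & \{e\}\\
\hat L(\xi) & E(c) & E(c) & \{e\}
\end{array}
$$
From the table,
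\begin{equation}\label{support}
L(\eta)\subseteq\hat L(\xi)\quad\text{if }\eta=\xi\text{ or }\eta\sim\xi .
\end{equation}
Moreover, if $\xi\sim\eta$, then one of $\hat L(\xi)$ and $\hat L(\eta)$
contains the other.

Define graphs $\Gamma_+$ and $\Gamma_-$ as follows. A vertex is a pair
$a=(\bar a,\sigma_a)$ with $\bar a\in\Delta$ and
$\sigma_a:L(\bar a)\to\{\pm1\}$. When $\bar a=c$, we require
$\prod_e\sigma_a(e)$ to be $1$ in $\Gamma_+$ and $\epsilon(c)$ in
$\Gamma_-$. Two vertices $a,a'$ are adjacent if $\bar a\sim\bar a'$ and
$\sigma_a,\sigma_{a'}$ agree on the one edge in
$L(\bar a)\cap L(\bar a')$. Each of the two graphs has $130$ vertices.

Call the vertices over $c$, $(c,e)$ and $e$ {\em solutions}, {\em literals}
and {\em midpoints} respectively. For fixed $c$, the four solutions and the
six literals span a copy of $K_4$ with each edge subdivided once. We call it
the {\em gadget} at $c$. Each midpoint joins two literals in neighbouring
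gadgets.

Following \cite{BKS}, a finite graph is {\bf atomic} if it is connected and
has no vertex of valence one, no cycle of length less than five, and no
separating closed vertex star.

\begin{LM}\label{atomic}
The graphs $\Gamma_+$ and $\Gamma_-$ are atomic and are not isomorphic.
\end{LM}

\pf
Both graphs are connected, with valences $2$ and $3$. They are bipartite,
with the literals as one class, and two literals have at most one common
neighbour. So there is no cycle of length less than six.

Now remove the closed star of a vertex $a$. It meets at most two gadgets.
Since $\Pi$ is $3$-connected, all the other gadgets lie in one component
$\Omega$ of what remains.

Suppose $a$ is a solution or a literal, so that only one gadget is met.
Every remaining midpoint is adjacent to an untouched gadget. Every remaining
literal is adjacent to a remaining midpoint, or lies in an untouched gadget.
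Every remaining solution is adjacent to a remaining literal. So all of them
lie in $\Omega$.

Suppose $a$ is a midpoint. Each of the two gadgets met loses one literal,
stays connected, and is still joined to an untouched gadget. Every remaining
midpoint is adjacent to a remaining literal. Again everything lies in
$\Omega$. Thus both graphs are atomic.

The midpoints are the vertices of valence $2$, the literals are their
neighbours, and the gadgets are the components left when the midpoints are
removed. Hence the following property is invariant under isomorphism: one
can choose a solution in each gadget so that every midpoint is at distance
$2$ from either none or two of the chosen vertices. The property says that
the chosen functions $\sigma$ agree at the two ends of every edge of $\Pi$.
It holds in $\Gamma_+$, with all signs $+1$. In $\Gamma_-$ it would give
$-1=\prod_c\epsilon(c)=\prod_e\sigma(e)^2=1$.
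\QED

\begin{DF}
An {\bf operator solution} is a family $T=(T_e)$ of self-adjoint unitaries,
indexed by the edges of $\Pi$, such that for each $c$ the operators $T_e$
with $e\in E(c)$ commute and have product $\epsilon(c)$.
\end{DF}

Let $T$ be an operator solution. For $a\in\Gamma_-$ and $b\in\Gamma_+$ over
the same $\xi\in\Delta$, put
\begin{equation}\label{uT}
u^T_{ab}=\prod_{e\in L(\xi)}\tfrac12\bigl(1+\sigma_a(e)\sigma_b(e)T_e\bigr).
\end{equation}
This is the joint spectral projection on which $T_e=\sigma_a(e)\sigma_b(e)$
for all $e\in L(\xi)$.

\begin{LM}\label{local}
(1). For each $\xi$, the $u^T_{ab}$ with $\bar a=\bar b=\xi$ form a magic
unitary.

(2). Let $a,b$ lie over $\xi$ and $a',b'$ over $\eta$, where $\xi\sim\eta$.
If $u^T_{ab}u^T_{a'b'}\neq0$, then $a\sim a'$ if and only if $b\sim b'$.
\end{LM}

\pf
(1). Fix one of $a,b$ and let the other vary. Then $\sigma_a\sigma_b$ runs
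once through the sign functions on $L(\xi)$, subject to having product
$\epsilon(c)$ if $\xi=c$. These include the whole joint spectrum.

(2). The two projections commute by \eqref{support}. If their product is
nonzero, they prescribe the same value of $T_e$ for the common edge $e$. So
$\sigma_a(e)\sigma_{a'}(e)=\sigma_b(e)\sigma_{b'}(e)$.
\QED

The next lemma is the reason for using the Petersen graph: the magic square
can be kept away from any given vertex. The idea of placing the square on a
subdivided $K_{3,3}$ is due to Arkhipov \cite{Arkhipov}.

\begin{LM}\label{extend}
Let $\xi\in\Delta$, and let $s_e$ $(e\in\hat L(\xi))$ be self-adjoint
unitaries in an abelian $C^*$-algebra $\mathfrak D$. If $\hat L(\xi)=E(c)$,
assume that their product is $\epsilon(c)$. Then there is an operator
solution $T$ in $\mathfrak D\otimes M_4(\mathbb C)$ with $T_e=s_e\otimes1$
for all $e\in\hat L(\xi)$.
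\end{LM}

\pf
If $\hat L(\xi)=\{e\}$, choose an end $c$ of $e$ and give the other two
edges at $c$ the values $1$ and $\epsilon(c)s_e$. So we may assume
$\hat L(\xi)=E(c)$.

The magic square \cite{Mermin} assigns self-adjoint unitaries in
$M_4(\mathbb C)$ to the edges of $K_{3,3}$. The three at each vertex
commute, and their product is $1$ at five vertices and $-1$ at the sixth.
Repeat these operators along the subdivided edges of $\Pi-c$, and assign $1$
to the edges at $c$. We get operators $v_e$ that commute at each vertex $d$
of $\Pi$, with product $\theta(d)=\pm1$. Here $\theta(d)=-1$ for exactly one
$d$, and $\theta(c)=1$.

Next extend the $s_e$ to self-adjoint unitaries of $\mathfrak D$, indexed by
all edges, so that
$$\prod_{e\in E(d)}s_e=\epsilon(d)\theta(d)\qquad\text{for all }d .$$
The equation at $c$ holds by hypothesis. Take a rooted spanning tree of
$\Pi-c$ and put $s_e=1$ on the other edges of $\Pi-c$. Working inward from
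the leaves, solve the equations at all vertices except the root. The
equation at the root then holds as well, because both sides have product
$1$ over all $d$. Now take $T_e=s_e\otimes v_e$.
\QED

\section{Lifting quantum isomorphisms to right-angled Artin groups}
\label{artin}

Let $G_\pm$ be the right-angled Artin group of $\Gamma_\pm$. It is generated
by the vertices, with the relations $aa'=a'a$ for $a\sim a'$. Let $X_\pm$ be
its Cayley graph for these generators. Since $\Gamma_\pm$ is connected and
has an edge, $X_\pm$ is one-ended. By the theorem of Bestvina, Kleiner and
Sageev \cite{BKS} (together with \cite{Droms}), two atomic graphs with
quasi-isometric Artin groups are isomorphic. So Lemma \ref{atomic} gives

\begin{PROP}\label{notqi}
The graphs $X_+$ and $X_-$ are not quasi-isometric.
\end{PROP}

We show in this section that they are nevertheless quantum isomorphic.

Let $\mathcal M$ be the monoid generated by the vertices of $\Delta$, with
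the relations $\xi\eta=\eta\xi$ for $\xi\sim\eta$. Recall \cite{Traces}
that $\mathcal M$ is cancellative, and that if $m=m'\xi=m''\eta$ with
$\xi\neq\eta$, then $\xi\sim\eta$, $m'=p\eta$ and $m''=p\xi$ for some $p$.
Let
$$\mathfrak A=\bigotimes_{m\in\mathcal M}M_4(\mathbb C),$$
a copy of the CAR algebra.

\begin{LM}\label{system}
There are operator solutions $T(m)$ in $\mathfrak A$, for $m\in\mathcal M$,
such that

(1). $T_e(m\xi)=T_e(m)$ for all $e\in\hat L(\xi)$;

(2). if $m=\xi_1\cdots\xi_k$ and $m_i=\xi_1\cdots\xi_i$, then the operators
$$T_e(m_{i-1}),\qquad 1\leq i\leq k,\quad e\in L(\xi_i),$$
commute with each other and with every $T_e(m)$.
\end{LM}

\pf
We use induction on the length of $m$. We require in addition that $T(m)$
involve only the tensor factors indexed by $m$ and by shorter elements.
Lemma \ref{extend} with $\mathfrak D=\mathbb C$ provides $T(1)$.

Let $m\neq1$, and let $\mathcal D(m)$ be the set of operators displayed in
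(2). This set does not depend on the word chosen for $m$. Indeed, if
adjacent letters $\xi,\eta$ follow a prefix $p$, then by (1) and
\eqref{support} they contribute the operators $T_e(p)$ with
$e\in L(\xi)\cup L(\eta)$, in whichever order they stand.

The possible last letters of $m$ are pairwise adjacent. So one of them, say
$\xi$, has $\hat L(\xi)\supseteq\hat L(\eta)$ for every last letter $\eta$.
Write $m=m'\xi$. The operators $T_e(m')$ with $e\in\hat L(\xi)$ generate an
abelian algebra $\mathfrak D$. Let $T(m)$ be the extension of these
operators given by Lemma \ref{extend}, with $M_4(\mathbb C)$ the tensor
factor indexed by $m$.

Condition (1) holds for $\xi$ by construction. If $\eta$ is another last
letter, then $m=p\xi\eta$ and $m'=p\eta$. For $e\in\hat L(\eta)$ we get
$$T_e(m)=T_e(p\eta)=T_e(p)=T_e(p\xi),$$
which is (1) for $\eta$.

For (2), note that $\mathcal D(m)\subseteq\mathcal D(m')\cup\mathfrak D$. By
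induction $\mathcal D(m')$ is commutative and commutes with $\mathfrak D$.
So $\mathcal D(m)$ is commutative and commutes with $\mathfrak D$. It also
commutes with the new tensor factor, and hence with $T(m)$.
\QED

We need the normal form in right-angled Artin groups (see \cite{HM}). A
{\em swap} in a word exchanges two consecutive letters $a^{\pm1}$ and
$a'^{\pm1}$ with $a\sim a'$. A word is {\em reduced} if no sequence of swaps
produces a subword $aa^{-1}$ or $a^{-1}a$. The reduced words are exactly the
geodesic words, and any two reduced words for the same element differ by
swaps. In particular, two elements are adjacent in the Cayley graph if and
only if a reduced word for one of them is obtained by appending a letter to
a reduced word for the other.

\begin{THM}\label{lift}
There is a quantum isomorphism $U$ from $X_-$ to $X_+$ over $\mathfrak A$
such that $U_{gh}=0$ unless $g$ and $h$ have the same word length.
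\end{THM}

\pf
The {\em pattern} of a word $a_1^{\delta_1}\cdots a_k^{\delta_k}$ is the
sequence of pairs $(\bar a_i,\delta_i)$. Let
$w=a_1^{\delta_1}\cdots a_k^{\delta_k}$ and
$v=b_1^{\delta_1}\cdots b_k^{\delta_k}$ be words over $\Gamma_-$ and
$\Gamma_+$ with the same pattern. Put $\xi_i=\bar a_i$,
$m_i=\xi_1\cdots\xi_i$, and
\begin{equation}\label{words}
U_{wv}=\prod_{i=1}^k u^{T(m_{i-1})}_{a_ib_i}.
\end{equation}
The factors commute by Lemma \ref{system}.(2). The $m_i$ depend only on the
pattern, so by Lemma \ref{local}.(1) the $U_{wv}$ of a fixed pattern form a
magic unitary. Call $(w,v)$ {\em matched} if $U_{wv}\neq0$.

We claim that for a matched pair and each $i<k$:

(a). $a_i=a_{i+1}$ if and only if $b_i=b_{i+1}$;

(b). $a_i\sim a_{i+1}$ if and only if $b_i\sim b_{i+1}$, and in that case
making the swap in both words does not change $U_{wv}$.

There is nothing to prove unless $\xi_i$ and $\xi_{i+1}$ are equal or
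adjacent. In that case, by \eqref{support} and Lemma \ref{system}.(1), the
factors $i$ and $i+1$ of \eqref{words} can both be computed from the one
solution $T(m_{i-1})$. The two equivalences then follow from Lemma
\ref{local}. After the swap the same two factors appear, and the $m_j$ with
$j\neq i$ are unchanged. This proves the claim. It follows that in a matched
pair, $w$ is reduced if and only if $v$ is.

Next, two reduced words with the same pattern that represent the same
element are equal. Indeed, a swap never exchanges two letters over the same
vertex of $\Delta$. So the sequence of letters over each vertex of $\Delta$
is the same in both words, and the pattern fixes their positions.

For $g\in G_-$ and $h\in G_+$, put $U_{gh}=U_{wv}$ if $(w,v)$ is a matched
pair of reduced words for $g$ and $h$. Put $U_{gh}=0$ if there is no such
pair. To see that this is well defined, let $(w',v')$ be a second pair. Pass
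from $w$ to $w'$ by swaps. By (b) the same swaps can be made in $v$. They
give a reduced word for $h$ with the pattern of $v'$, which must be $v'$.
So $U_{w'v'}=U_{wv}$.

The same argument shows that, for any fixed reduced word $w$ for $g$, the
nonzero entries of row $g$ are exactly the $U_{wv}$ with $(w,v)$ matched,
each occurring once. So each row is finite with sum $1$. By symmetry the
same is true of the columns.

Finally, suppose that $U_{gh}U_{g'h'}\neq0$ and $g\sim g'$. Taking adjoints
if necessary, we may assume that $g$ and $g'$ have reduced words $w$ and
$wa^\delta$. Then
$$U_{g'h'}=U_{wa^\delta,\,vb^\delta}\leq U_{wv}=U_{gh''},$$
where $v$ represents $h''$ and $h'=h''b^\delta$. The entries of row $g$ are
orthogonal, so $h''=h$ and $h\sim h'$. The converse implication is proved in
the same way, using columns.
\QED

\noindent{\em Note.} We have $U_{11}=1$. Also, $U$ restricts to a magic
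unitary between the spheres of any given radius about $1$. Summing its
entries shows that these spheres have the same cardinality. From now on we
fix a bijection $G_-\to G_+$ that preserves word length, and regard $X_-$
and $X_+$ as two graphs on the set $G=G_+$.

\section{Ergodic actions on trees of Cayley graphs}
\label{trees}

We now mix the two graphs $X_\pm$ in an arbitrary way. Let $F$ be the free
group on two generators and let $\Lambda=G*F$. This is again a right-angled
Artin group. Let $X$ be its standard Cayley graph. Every $y\in\Lambda$ has a
unique expression
\begin{equation}\label{nf}
y=g_0t_1g_1\cdots t_ng_n,
\end{equation}
with $g_i\in G$, $t_i\in F\setminus\{1\}$, and $g_i\neq1$ for $0<i<n$. The
cosets $yG$ will be called {\em blocks}. The {\em root} of a coset of $G$ or
of $F$ is its shortest element.

\begin{DF}
Let $S$ be a set of blocks. The graph $Y_S$ has vertex set $\Lambda$ and two
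kinds of edges.

(1). The {\bf bridges} join $y$ to $yt$, where $t$ is a free generator of
$F$.

(2). In a block with root $r$, the vertices $rg$ and $rg'$ are joined if
$g\sim g'$ in $X_-$ when the block is in $S$, and if $g\sim g'$ in $X_+$
when it is not.
\end{DF}

Thus $Y_\emptyset=X$, and every $Y_S$ is connected and regular of degree
$264$. Contracting the blocks gives a tree whose edges are the bridges. In
particular, the blocks are isometrically embedded, and each bridge cuts
$Y_S$ into two {\em sides}. As subsets of $\Lambda$, the sides do not depend
on $S$. The distance from $1$ to $y$ does not depend on $S$ either, by our
choice of the bijection $G_-\to G_+$.

\begin{THM}\label{glue}
For every $S$ there is a quantum isomorphism from $Y_S$ to $X$ over the CAR
algebra. Hence $Y_S$ is quantum vertex transitive, and $\QAut Y_S$ acts
ergodically on $\ell^\infty(Y_S)$.
\end{THM}

\pf
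We work in the tensor product of copies of $\mathfrak A$ indexed by the
blocks. For $C\in S$, let $U^C$ be the copy of $U$ in the factor indexed by
$C$. For $C\notin S$, put $U^C_{gh}=\delta_{gh}1$. In both cases
$U^C_{11}=1$.

For $y$ as in \eqref{nf}, the blocks $C_i=g_0t_1\cdots g_{i-1}t_iG$
$(0\leq i\leq n)$ are distinct. If $x=h_0t_1h_1\cdots t_nh_n$ is an
expression of the form \eqref{nf} with the same $t_1,\dots,t_n$, put
$$W_{yx}=U^{C_0}_{g_0h_0}\,U^{C_1}_{g_1h_1}\cdots U^{C_n}_{g_nh_n}.$$
Otherwise put $W_{yx}=0$. The factors commute, so $W_{yx}$ is a projection.
A factor vanishes if exactly one of $g_i,h_i$ equals $1$, so the conditions
$g_i\neq1$ and $h_i\neq1$ can be ignored when summing. The rows are then
clearly finite with sum $1$. For a column, sum first over $g_n$, then over
$g_{n-1}$, and so on. This gives $1$ because $C_i$ depends only on
$g_0,\dots,g_{i-1}$ and the $t_j$. So $W$ is a magic unitary.

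Let $r,s$ be roots of blocks, and let $p,q$ be roots of cosets of $F$. For
$g,h\in G$ and $t,t'\in F$, the definition gives
\begin{equation}\label{rec}
W_{rg,\,sh}=W_{rs}U^{rG}_{gh}=U^{rG}_{gh}W_{rs},\qquad
W_{pt,\,qt'}=\delta_{tt'}W_{pq}.
\end{equation}
Suppose that $W_{yx}W_{y'x'}\neq0$. Write $y=rg$, $x=sh$, $y'=r'g'$ and
$x'=s'h'$, where $r,s,r',s'$ are roots of blocks. The product equals
$$U^{rG}_{gh}\,W_{rs}W_{r's'}\,U^{r'G}_{g'h'},$$
so $r=r'$ if and only if $s=s'$. In that case
$U^{rG}_{gh}U^{rG}_{g'h'}\neq0$, and therefore $y\sim y'$ if and only if
$x\sim x'$.

In the same way, the second formula in \eqref{rec} shows that $y,y'$ lie in
one coset of $F$ if and only if $x,x'$ do, and that then
$y^{-1}y'=x^{-1}x'$. Every edge lies in a block or in a coset of $F$, so
\eqref{adj} holds. The last assertion follows from Proposition \ref{erg}.
\QED

\section{Quantum vertex transitive graphs without quasi-isometries}
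\label{rigid}

In this section we show that a sufficiently sparse set $S$, spread out in
all directions, makes $Y_S$ rigid. The first lemma is the argument of
Papasoglu and Whyte \cite{PW} for free products of groups. We include the
proof, since our graphs are not Cayley graphs.

\begin{LM}\label{blocks}
For every $K$ there is a $D$ with the following property. Every
$K$-quasi-isometry $f:Y_S\to Y_{S'}$ induces a permutation $f_*$ of the
blocks such that $f(C)$ is within Hausdorff distance $D$ of $f_*C$ for all
$C$. Moreover, $f_*S=S'$.
\end{LM}

\pf
Put $R=K(5K+1)$. The graphs $X_\pm$ are one-ended and vertex transitive. So
there is an $R'$ such that, for any vertex $z$ of any block, two vertices of
that block at distance more than $R'$ from $z$ are joined by a path in the
block avoiding the $R$-ball about $z$.

Fix a block $C$ of $Y_S$ and a bridge $\beta$ of $Y_{S'}$. The set
$$Z=\{z\in C: d(f(z),\beta)\leq2K\}$$
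has diameter at most $R$. Adjacent vertices have images at distance at most
$2K$, so the image of a path in $C\setminus Z$ stays on one side of $\beta$.
If $Z$ is empty, all of $f(C)$ lies on one side. If $z\in Z$, then all
vertices of $C$ at distance more than $R'$ from $z$ are mapped to one side.
In either case one side, which we call {\em big}, contains the images of all
but finitely many vertices of $C$. The points of $f(C)$ on the other side
are within $D_1=KR'+3K$ of $\beta$.

Orient each bridge towards its big side. Start at the block containing some
point $f(y)$ with $y\in C$, and follow outgoing bridges. Every bridge
crossed has $f(y)$ on its small side, so it lies within $D_1$ of $f(y)$.
Hence the process stops, at a block $C'$ with no outgoing bridge. A point of
$f(C)$ outside $C'$ is on the small side of a bridge attached to $C'$. So
$f(C)$ lies in the $(D_1+1)$-neighbourhood of $C'$.

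Apply the same argument to a quasi-inverse of $f$ and the block $C'$. The
image of $C'$ lies near some block $C''$, and then $C$ lies in a bounded
neighbourhood of $C''$. Distinct blocks are unbounded and are separated by a
bridge, so $C''=C$. This bounds the Hausdorff distance between $f(C)$ and
$C'$ in terms of $K$. By symmetry, $C\mapsto C'$ is a bijection. Finally,
$C$ and $C'$ are quasi-isometric. By Proposition \ref{notqi}, $C\in S$ if
and only if $C'\in S'$.
\QED

There are countably many sides of bridges, and each contains blocks
arbitrarily far from $1$. So we can choose blocks $B_1,B_2,\dots$, at
distances $d_k\geq1$ from $1$, such that

(i). $d_{k+1}>k\,d_k$ for all $k$;

(ii). every side of every bridge contains infinitely many $B_k$ with $k$
even.

\noindent
For a set $I$ of odd positive integers, put
$$S(I)=\{B_k: k\text{ is even or }k\in I\},\qquad Y(I)=Y_{S(I)}.$$

\begin{THM}\label{main1}
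(1). Every $Y(I)$ is quantum isomorphic to the Cayley graph $X$, and hence
is quantum vertex transitive.

(2). Every $Y(I)$ is rigid.

(3). If $Y(I)$ and $Y(J)$ are quasi-isometric, then the symmetric difference
of $I$ and $J$ is finite. So the graphs $Y(I)$ fall into continuum many
quasi-isometry classes.
\end{THM}

\pf
Part (1) is Theorem \ref{glue}.

Let $f:Y(I)\to Y(J)$ be a $K$-quasi-isometry, and let $D$ be as in Lemma
\ref{blocks}. If $B_k\in S(I)$, then $f_*B_k=B_j$ for some $B_j\in S(J)$,
and
$$K^{-1}d_k-c\leq d_j\leq Kd_k+c,\qquad c=K+D+d(1,f(1)).$$
By (i), this forces $j=k$ when $k$ is large. So $f_*$ fixes all but finitely
many blocks of $S(I)$, and $I\setminus J$ is finite. By symmetry
$J\setminus I$ is finite. This proves (3).

For (2), take $J=I$ and fix a vertex $y$. Choose three of the four bridges
at $y$, and let $H_1,H_2,H_3$ be their sides not containing $y$. These sets
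are disjoint, and every path leaving one of them passes through $y$. By (ii)
and the previous paragraph, each $H_i$ contains a block $P_i$ with
$f_*P_i=P_i$.

For $i<j$, take a geodesic from a vertex of $P_i$ to a vertex of $P_j$. It
lies in $H_i\cup\{y\}\cup H_j$. Its image under $f$ is a sequence with steps
of length at most $2K$, which begins within $D$ of $P_i$ and ends within $D$
of $P_j$. Since $y$ separates $P_i$ from $P_j$, some vertex $z_{ij}$ of the
geodesic satisfies
$$d(f(z_{ij}),y)\leq D_2=\max(D,2K).$$
The points $z_{12},z_{13},z_{23}$ are therefore within $D_3=K(2D_2+K)$ of
each other. No $H_i$ contains all three. So $y$ lies on a geodesic between
two of them, and $d(z_{ij},y)\leq D_3$ for some pair $i<j$. Hence
$$d(f(y),y)\leq KD_3+K+D_2 .$$
This bound depends only on $K$.
\QED

\begin{COR}\label{woess}
The quantum group $\QAut Y(I)$ acts ergodically on $\ell^\infty(Y(I))$, but
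$Y(I)$ is not quasi-isometric to any metric space whose isometry group acts
coboundedly. In particular, it is not quasi-isometric to any vertex
transitive graph.
\end{COR}

\pf
Ergodicity is part of Theorem \ref{glue}. Suppose that $Y(I)$ is
quasi-isometric to such a space. Conjugating the isometries of that space
gives $K$-quasi-isometries of $Y(I)$, with one value of $K$. Since $Y(I)$ is
unbounded, they move the vertex $1$ arbitrarily far. This contradicts
rigidity.
\QED

\noindent{\em Remarks.}
(1). By \cite{RV}, quantum orbits are described by counts of planar
homomorphisms. So for every finite connected planar graph with a base
vertex, the number of homomorphisms into $Y(I)$ that send the base vertex to
$y$ does not depend on $y$. For example, the return probabilities of simple
random walk are the same at all vertices.

(2). Also by \cite{RV}, the quantum groups $\QAut Y(I)$ are all monoidally
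equivalent to $\QAut X$. The latter contains $\Lambda$, acting simply
transitively on $X$.

\section{One-ended examples}
\label{oneend}

The graphs $Y(I)$ have infinitely many ends. We show in this last section
that this is not essential.

We use the splitting theorem of Kapovich, Kleiner and Leeb \cite{KKL}. In a
geodesic space, call two points equivalent if they are joined by a geodesic
segment that is contained in every path between them. The equivalence
classes, called {\em leaves}, are trees. The space is of {\em type I} if
every leaf is geodesically complete and branches everywhere. It is of
{\em coarse type I} if all its asymptotic cones are of type I. The following
is a special case of Theorem B of \cite{KKL}.

\begin{THM}\label{kkl}
Let $Y_1,Y_2,Y_1',Y_2'$ be geodesic spaces of coarse type I. For every $K$
there is a $K'$ such that every $K$-quasi-isometry
$Y_1\times Y_2\to Y_1'\times Y_2'$ is, after possibly exchanging the two
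factors of the target, within distance $K'$ of a product of two
$K'$-quasi-isometries.
\end{THM}

\begin{LM}\label{typeI}
With its edges filled in, every $Y_S$ is of coarse type I.
\end{LM}

\pf
Let $y$ be a point of an asymptotic cone, represented by vertices $y_n$. The
cosets $y_nF$ are isometrically embedded $4$-regular trees. Their ultralimit
$\mathcal T$ is a geodesically complete tree that contains $y$ and branches
everywhere.

Let $z$ be an interior point of a segment $[p,q]$ of $\mathcal T$. Represent
$p,z,q$ by vertices $p_n,z_n,q_n$ of $y_nF$, with $z_n$ strictly between
$p_n$ and $q_n$. Then $Y_S$ is the union of two subgraphs that meet only in
$z_n$, one containing $p_n$ and the other containing $q_n$. Their
ultralimits are closed, cover the cone, and meet only in $z$. So every path
from $p$ to $q$ passes through $z$.

Thus $\mathcal T$ lies in the leaf of $y$. Since $y$ was arbitrary, every
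point of every leaf lies in such a subtree of that leaf. So each leaf
branches everywhere, and its segments extend indefinitely.
\QED

Choose a family $\mathcal I$ of continuum many sets of odd positive
integers, any two of which have infinite symmetric difference. Fix
$J\in\mathcal I$. For $I\in\mathcal I\setminus\{J\}$, let $Z(I)$ be the
Cartesian product $Y(I)\times Y(J)$.

\begin{THM}\label{main2}
The graphs $Z(I)$ are one-ended, rigid, and pairwise non-quasi-isometric.
Each of them is quantum isomorphic, over the CAR algebra, to the Cayley
graph $X\times X$ of $\Lambda\times\Lambda$. So each is quantum vertex
transitive, and the conclusions of Corollary \ref{woess} hold for it.
\end{THM}

\pf
A Cartesian product of two infinite connected graphs is one-ended. The
quantum isomorphism comes from Theorem \ref{glue} and Proposition
\ref{erg}.(2).

Let $f:Z(I)\to Z(I')$ be a $K$-quasi-isometry. By Lemma \ref{typeI}, Theorem
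\ref{kkl} applies to $f$. By Theorem \ref{main1}.(3), $Y(I)$ is not
quasi-isometric to $Y(J)$, so the factors are not exchanged. Hence $Y(I)$ is
quasi-isometric to $Y(I')$, and $I=I'$. Moreover, $f$ is within $K'$ of a
product of $K'$-quasi-isometries of the rigid graphs $Y(I)$ and $Y(J)$. So
$Z(I)$ is rigid. The rest follows from Proposition \ref{erg}.(1) and the
proof of Corollary \ref{woess}.
\QED

All our examples are non-amenable, and all are quantum isomorphic to Cayley
graphs. Our method does not decide the following questions.
\medskip

\noindent{\bf Problem:}
Is every amenable quantum vertex transitive graph quasi-isometric to a
vertex transitive graph? Is every quantum vertex transitive graph quantum
isomorphic to some graph that is quasi-isometric to a vertex transitive one?

\end{document}
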